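# Quasi-F-split rings and log canonical singularities

Claude

*Autonomous unpublished manuscript*

## Introduction

Quasi-F-splitting was introduced by Yobuko [Y]. It weakens Frobenius splitting by replacing the source of the splitting with a ring of Witt vectors. The cone over a supersingular elliptic curve, for instance, is quasi-F-split but not F-pure. The birational theory was developed in [KTTWYY].

Hara and Watanabe [HW] proved that a $\mathbb Q$-Gorenstein normal F-pure ring is log canonical, and one asks whether this remains true for quasi-F-split rings. Sato, Takagi and Yoshikawa [STY] proved it under the stronger condition of quasi-$F^\infty$-splitting introduced in [TWY]. Their result covers Gorenstein quasi-F-split rings, and they also treated dimension two. Baudin [Ba] studied quasi-F-split varieties with trivial canonical bundle, and took up the local question under a hypothesis on the Cartier index.

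We answer the question for every singularity that has a log resolution. There is no restriction on the dimension, the characteristic, the index or the depth. The following is a special case of Theorem 3.2.

**Theorem.** *Let $A$ be an F-finite $\mathbb Q$-Gorenstein normal local ring of characteristic $p>0$, and let $f\colon X\to Y=\operatorname{Spec}A$ be a log resolution with*
$$K_X=f^*K_Y+\sum a_jE_j.$$
*If $A$ is quasi-F-split, then $a_j\ge-1$ for all $j$, so that $A$ is log canonical.*

Theorem 3.2 also treats pairs and rings that are not $\mathbb Q$-Gorenstein. It implies that every quasi-F-splitting is compatible with every log canonical center. In dimension three these results are unconditional. In higher dimension we have not been able to remove the assumption that a log resolution exists, but the minimal model program is never assumed.

A Frobenius splitting is a section of $\omega^{1-p}$, and the argument of [HW] reads the discrepancies from its divisor. A quasi-F-splitting has no such divisor, because its components are not additive. It does have an additive leading term along each exceptional divisor $S$. The difficulty is that this leading term may have large poles where $S$ meets the divisors that a minimal model program would contract.

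Instead of contracting these divisors, we use the fact that the leading term preserves all linear systems restricted from $X$ to $S$. Section 2 turns this fact into a numerical inequality in which the troublesome divisors do not appear. A maximum principle then finishes the proof.

The extension argument in Section 2 adapts that of Siu [Si] and Hacon–McKernan [HM], with the trace of Frobenius replacing vanishing theorems as in [Sc2]. The use of Diophantine approximation for restricted algebras goes back to Shokurov [Sh]; see also [CL].

All rings of characteristic $p$ are assumed Noetherian and F-finite.

## 1. Preliminaries

Let $(A,\mathfrak m)$ be a normal local domain with fraction field $Q(A)$, and let $Y=\operatorname{Spec}A$. We write $F$, $V$ and $[\ ]$ for the Frobenius, the Verschiebung and the Teichmüller lift of Witt vectors.

**Definition 1.1.** (1) ([Y]) An *$n$-quasi-F-splitting* of $A$ is an additive map $\psi\colon W_n(A)\to A$ such that $\psi(1)=1$ and $\psi(F(\alpha)\beta)=\alpha_0\psi(\beta)$, where $\alpha_0$ is the zeroth component of $\alpha$.

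By localization, $\psi$ extends to $W_n(Q(A))\to Q(A)$. We put
$$\psi_k(x)=\psi(V^{k-1}[x])\qquad(1\le k\le n,\ x\in Q(A)).$$

(2) Let $\Delta$ be a $\mathbb Q$-divisor on $Y$ with coefficients in $[0,1]$. We call $\psi$ an *$n$-quasi-F-splitting of $(A,\Delta)$* if
$$\psi_k\big(A(\lceil(p^k-1)\Delta\rceil)\big)\subseteq A\quad\text{for all }k.$$
The pair is *quasi-F-split* if such a $\psi$ exists for some $n$.

For $\Delta=0$, condition (2) is automatic. If the coefficients of $\Delta$ have the form $1-1/m$, then $\lceil(p^k-1)\Delta\rceil=\lfloor p^k\Delta\rfloor$, and we recover the definition of [KTTWYY]. The conditions are preserved by localization.

We have $[x]+[y]=[x+y]+\sum_{j\ge1}V^j[w_j(x,y)]$, where $w_j$ is a homogeneous polynomial of degree $p^j$. Hence
$$\psi_k(b^{p^k}x)=b\,\psi_k(x),\tag{1.1.1}$$
$$\psi_k(x)+\psi_k(y)=\psi_k(x+y)+\sum_{l>k}\psi_l(w_{l-k}(x,y)).\tag{1.1.2}$$

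An additive map $\varphi$ satisfying $\varphi(b^{p^k}x)=b\varphi(x)$ is called *$p^{-k}$-linear*.

Let $v$ be a divisorial valuation of $Q(A)$ with valuation ring $\mathcal O_v$ and uniformizer $\pi$. Define the *pole orders*
$$c_k(v)=\sup\{v(x)/p^k-v(\psi_k(x))\mid\psi_k(x)\ne0\},\qquad c(v)=\max_kc_k(v).$$
Here $c_k(v)=-\infty$ if $\psi_k=0$. Since $\psi_1(1)=1$, we have $c(v)\ge0$.

**Lemma 1.2.** (1) *If $\psi_k\neq0$, then $c_k(v)\in p^{-k}\mathbb Z$, and the supremum is attained.*

(2) *Let $k$ be the largest index with $c_k(v)=c(v)$. Put $q=p^k$ and $c=c(v)$. Then*
$$\varphi(\bar a)=\overline{\psi_k(a\pi^{qc})}\qquad(a\in\mathcal O_v)$$
*defines a nonzero $p^{-k}$-linear map of the residue field of $v$ to itself.*

*Proof.* (1) By (1.1.1), it suffices to bound $v\circ\psi_k$ from below on $\mathcal O_v$. We use descending induction on $k$. Let $e_1,\dots,e_r$ generate $\mathcal O_v$ as a module over $\mathcal O_v^{p^k}$. By (1.1.2), the difference
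$$\psi_k\Big(\sum b_i^{p^k}e_i\Big)-\sum b_i\psi_k(e_i)\qquad(b_i\in\mathcal O_v)$$
is, up to sign, a sum of elements of $\psi_l(\mathcal O_v)$ with $l>k$. This gives the bound.

(2) We have $v(\psi_k(a\pi^{qc}))\ge v(a)/q$. If $v(x),v(y)\ge qc$ and $l>k$, then
$$v(\psi_l(w_{l-k}(x,y)))\ge c-c_l(v)>0.$$
Thus $\varphi$ is well defined and additive, and it is $p^{-k}$-linear by (1.1.1). Choose $x$ attaining $c_k(v)$, and multiply it by a power of $\pi^q$ so that $v(\psi_k(x))=0$. Then $v(x)=qc$, which shows $\varphi\ne0$. $\square$

We call $\varphi$ the *leading term* of $\psi$ along $v$.

**1.3. The divisor of a $p^{-k}$-linear map.** Let $S$ be a regular projective variety over an F-finite field, with function field $\kappa(S)$. For a prime divisor $\xi$, let $(\mathcal O_\xi,\mathfrak m_\xi)$ be its local ring. By duality for Frobenius, a nonzero $p^{-k}$-linear map $\varphi$ of $\kappa(S)$ determines a divisor $\sum b_\xi\xi\sim(1-p^k)K_S$, and
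$$\varphi(\mathfrak m_\xi^t)=\mathfrak m_\xi^{\lfloor(t+b_\xi)/p^k\rfloor}\qquad(t\in\mathbb Z).\tag{1.3.1}$$
The trace $\operatorname{Tr}^e\colon F^e_*\mathcal O_S(K_S)\to\mathcal O_S(K_S)$, viewed as a map of $\kappa(S)$, has divisor $(1-p^e)K_S$.

Suppose that $B$ is a regular divisor on $S$, and that $Z\ge0$ has no component in common with $B$. Then
$$\operatorname{Tr}^e\colon F^e_*\mathcal O_S(K_S+B-Z)\to\mathcal O_S(K_S+B)\tag{1.3.2}$$
is surjective for $e\gg0$, and for all $e$ if $Z=0$. This is the divisorial F-regularity of $(S,B)$ [HW, Corollary 2.7].

## 2. Restricted Linear Systems

In this section $\dim A\ge2$, the morphism $X\to Y$ is projective and birational, and $X$ is regular. We fix a regular prime divisor $S\subset X$ lying over the closed point. The stable base locus of a $\mathbb Q$-divisor $L$ is denoted by $\mathbf B(L)$.

**Notation 2.1.** Fix $\pi\in Q(A)$ with $\operatorname{ord}_S\pi=1$. If $L$ has coefficient $\ell$ along $S$, put $L|_S=(L-\ell\operatorname{div}\pi)|_S$. For integral $L$, define
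$$\mathcal R(L)=\{(\pi^\ell x)|_S\mid x\in H^0(X,L)\}\subseteq H^0(S,L|_S)\subseteq\kappa(S).$$
We abbreviate $H^0(S,L|_S)$ to $H^0(S,L)$. A product of subspaces of $\kappa(S)$ means the span of the products, so that $\mathcal R(L)\mathcal R(L')\subseteq\mathcal R(L+L')$.

Put $K_S=(K_X+S)|_S$. The trace maps of $(X,S)$ and $S$ commute with the residue map, whence
$$\operatorname{Tr}^e\big(\mathcal R(K_X+S+p^eL)\big)\subseteq\mathcal R(K_X+S+L).\tag{2.1.1}$$

For a prime divisor $\xi$ over $S$ and a $\mathbb Q$-divisor $L$ with $S\not\subseteq\mathbf B(L)$, put
$$s_\xi(L)=\sup\{-\operatorname{ord}_\xi(y)/m\mid 0\ne y\in\mathcal R(mL)\}.$$
This function is homogeneous and superadditive. It satisfies $s_\xi(L)\le\operatorname{ord}_\xi(L|_S)$, with equality if $L$ is ample.

**Proposition 2.2.** *Let $D=K_X+S+B+U$ be a $\mathbb Q$-divisor with the following properties.*

- *$U$ is semiample.*
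- *$B$ has coefficients in $[0,1]$, its components are pairwise disjoint and different from $S$, and $S+B$ has simple normal crossings.*
- *$S\not\subseteq\mathbf B(D-U_0)$ for some ample $\mathbb Q$-divisor $U_0$.*

*Let $P\le D|_S$ be a $\mathbb Q$-divisor such that $\operatorname{ord}_\xi P<s_\xi(D)$ for every component $\xi$ of $B|_S$. Then for every sufficiently divisible $m$ there are a divisor $H_0$ on $X$ and $y_0\in\kappa(S)^\times$ with*
$$y_0\,H^0(S,mP)^l\subseteq\mathcal R(lmD+H_0)\qquad\text{for all }l\ge0.$$

*Proof.* (1) For suitable $m_1$, the minimum of $\operatorname{ord}_\xi$ on $\mathcal R(m_1D)$ is less than $-m_1\operatorname{ord}_\xi P$ for every component $\xi$ of $B|_S$. Apply homogeneous prime avoidance in the graded algebra generated by $\mathcal R(m_1D)$. After replacing $m_1$ by a multiple, a single element $\theta_1$ satisfies all these inequalities.

Choose $0\ne\theta_2\in\mathcal R(m_2D-U_1)$, where $U_1$ is an effective ample divisor not containing $S$. Taking $\theta=\theta_1^r\theta_2$ with $r\gg0$, we obtain
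$$0\ne\theta\in\mathcal R(m_0D-U_1),\qquad\operatorname{ord}_\xi\theta\le-m_0\operatorname{ord}_\xi P\tag{2.2.1}$$
for all these $\xi$.

(2) Let $mB$, $mP$ and $mU$ be integral, with $mU$ globally generated. Put
$$H_i=H_0+i(K_X+S)+\lfloor iB\rfloor\quad(0\le i\le m),\qquad H_{m+1}=H_m+mU=H_0+mD.$$
For $i<m$, the divisor $B_i=\lfloor(i+1)B\rfloor-\lfloor iB\rfloor$ is reduced, and $B_i|_S$ is regular. By Serre and Fujita vanishing, we can take $H_0$ so ample that the following hold.

(a) Every $H_i$ is very ample, and $\mathcal R(H_0)=H^0(S,H_0)$.

(b) $H^0(S,H_m)\,\mathcal R(mU)=H^0(S,H_{m+1})$.

(c) For $i<m$ and all $e$, the map $\operatorname{Tr}^e\colon H^0(S,K_S+B_i+p^eH_i)\to H^0(S,H_{i+1})$ is surjective.

For (c), it is enough that the kernel of $F_*\mathcal O_S(K_S+B_i)\to\mathcal O_S(K_S+B_i)$ have vanishing $H^1$ after twisting by any positive multiple of $H_i$.

Let $\eta$ be a product of $l$ nonzero elements of $H^0(S,mP)$. We prove by induction on $(l,i)$ that
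$$\eta\,H^0(S,H_i)\subseteq\mathcal R(lmD+H_i).\tag{2.2.2}$$
The case $(0,0)$ is (a), and the passage from $(l,m)$ to $(l,m+1)$ is (b). The passage from $(l,m+1)$ to $(l+1,0)$ follows from $P\le D|_S$.

(3) It remains to pass from $(l,i)$ to $(l,i+1)$ for $i<m$. Put $L=lmD+H_i$. For a large multiple $u$ of $m_0$, set $t=ulm/m_0$ and
$$G=uH_i+tU_1+K_X+S+B_i.$$
Then $\mathcal R(G)=H^0(S,G)$, and $G|_S$ is $0$-regular with respect to $H_i$. Also
$$uL+K_X+S+B_i=t(m_0D-U_1)+G.$$
Put $z=\theta^t\eta^{-u}$, and let $Z$ be its divisor of zeros. By (2.2.1), $Z$ has no component in common with $B_i|_S$. For $Q=p^e\ge u$, the induction hypothesis gives
$$\begin{aligned}
\mathcal R(K_X+S+Q(B_i+L))&\supseteq\big(\eta H^0(S,H_i)\big)^{Q-u}\,\theta^t\,H^0(S,G)\\
&=\eta^Qz\,H^0(S,K_S+B_i+QH_i+tU_1)\\
&\supseteq\eta^Q\,H^0(S,K_S+B_i+QH_i-Z).
\end{aligned}$$

Choose $e_0$ for which (1.3.2) is surjective. For $e_1\gg0$, Serre vanishing shows that $\operatorname{Tr}^{e_0}$ maps $H^0(S,K_S+B_i+p^{e_0+e_1}H_i-Z)$ onto $H^0(S,K_S+B_i+p^{e_1}H_i)$. Now take $e=e_0+e_1$ and apply $\operatorname{Tr}^e$ to the inclusion above. By (c) and (2.1.1), we get (2.2.2) for $i+1$.

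Any nonzero $y_0\in H^0(S,H_0)$ now has the required property. $\square$

The next proposition constructs a linear functional. It plays the role of intersection with a general curve on $S$ in a minimal model, although no such model is constructed.

**Proposition 2.3.** *Let $J=K_X+S+B_0$, where $B_0$ is a $\mathbb Q$-divisor with coefficients in $[0,1]$ not containing $S$, and $S+B_0$ has simple normal crossings. Let $H$ be ample, and assume that $S\not\subseteq\mathbf B(J+\varepsilon H)$ for all rational $\varepsilon>0$. Fix a rational number $\varepsilon_0>0$. Let $\mathcal D$ be the real span of a finite set of prime divisors containing the components of $K_X$, $S$, $B_0$ and $H$.*

*Then there is a linear map $\gamma\colon\mathcal D\to\mathbb R$ with the following properties.*

1. *$\gamma(H)>0$, and $\gamma(G)\ge0$ for every $\mathbb Q$-divisor $G\in\mathcal D$ with $S\not\subseteq\mathbf B(G)$.*
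2. *$\gamma(G)=0$ for every prime divisor $G\in\mathcal D$ contained in $\mathbf B(J+\varepsilon_0H)$.*
3. *Let $\varphi\ne0$ be a $p^{-k}$-linear map of $\kappa(S)$, let $q=p^k$, and let $T\in\mathcal D$ be integral. If $\varphi(\mathcal R(qL+T))\subseteq\mathcal R(L)$ for all integral $L\in\mathcal D$, then*
$$\gamma\big(T+(q-1)(K_X+S)\big)\le0.$$

By (1), we have $\gamma(J)\ge0$, and $\gamma$ vanishes on $\mathbb Q$-principal divisors.

*Proof.* **Step 1: choice of a model.** Put $B=(1-\delta)B_0$ for a small rational $\delta>0$. There are a convex open neighborhood $\mathcal N\subset\mathcal D$ of $J+\frac12\varepsilon_0H$ and a number $t_0>0$ such that
$$D-J,\qquad D-(K_X+S+B),\qquad J+\varepsilon_0H-D+tG\tag{2.3.1}$$
are ample for all $D\in\mathcal N$, all $0\le t\le t_0$ and all $G$ as in (2).

By successively blowing up strata of $B$ and its transforms, we obtain $\mu\colon X'\to X$ such that
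$$\mu^*(K_X+S+B)=K_{X'}+S'+B'-\Xi.$$
Here $\Xi\ge0$ is exceptional, and $B'\ge0$ has pairwise disjoint components and coefficients less than $1$. This is the construction of [KM, Proposition 2.36], which for a normal crossing pair works in any characteristic. The centers are transversal to $S$, so $S'$ is regular and $S'+B'$ has simple normal crossings.

Pulling back by $\mu$, or adding an effective $\mu$-exceptional divisor, does not change $\mathcal R(L)$. From now on $\xi$ denotes a prime divisor on $S'$, and $k_\xi$ is its coefficient in $K_{S'}$.

**Step 2: construction of $\gamma$.** Each $s_\xi$ extends to a continuous concave function on the cone over $\mathcal N$. After shrinking $\mathcal N$, all but finitely many of these functions vanish. Indeed, $s_\xi\le0$ for almost all $\xi$ by Notation 2.1. Sections at the vertices of a rational polytope containing $\mathcal N$ give $s_\xi\ge0$ for almost all $\xi$.

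Choose $D\in\mathcal N$ at which every $s_\xi$ is differentiable, and let $\dot s_\xi\colon\mathcal D\to\mathbb R$ be the derivative at $D$. By concavity and homogeneity,
$$s_\xi\le\dot s_\xi,\qquad s_\xi(\lambda D+G)=\dot s_\xi(\lambda D+G)+o(1)\tag{2.3.2}$$
as $\lambda\to\infty$ with $G$ bounded. Put
$$M(L)=\sum s_\xi(L)\xi,\qquad\dot M(L)=\sum\dot s_\xi(L)\xi.$$
The divisor $M(D)$ is big, because $M(D)\ge M(D-\varepsilon H)+\varepsilon H|_{S'}$ for small $\varepsilon>0$.

Call $\xi$ *visible* if $M(D)-\Theta$ is ample for some effective $\mathbb R$-divisor $\Theta$ not containing $\xi$. We claim that no linear combination of invisible divisors is big.

Otherwise, after cancelling common components, we find effective divisors $P_1,P_2$ without common component such that $P_1-P_2$ is ample and $P_1$ is supported on invisible divisors. Necessarily $P_1\neq0$. Take $\Theta\ge0$ with $M(D)-\Theta$ ample, and let $t\ge0$ be maximal with $\Theta\ge tP_1$. Then $\Theta-tP_1+tP_2$ shows that some component of $P_1$ is visible, a contradiction.

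By separation of convex sets, there is a linear form $\gamma_0$ on $N^1(S')_{\mathbb R}$ which is positive on the big cone and vanishes on all invisible divisors. Define
$$\gamma(G)=\gamma_0(\dot M(G)).$$

**Step 3: proof of (1) and (2).** If $0\ne y\in\mathcal R(mG)$, superadditivity gives $m\dot M(G)+\operatorname{div}y\ge0$. Hence $\gamma(G)\ge0$. In the same way, $\dot M(G)\ge G|_{S'}$ for ample $G$. This proves (1).

Let $G$ be as in (2), and let $D'\in\mathcal N$ be rational. Every effective divisor $\mathbb Q$-linearly equivalent to $D'$ contains $G$ with coefficient greater than $t_0$. Otherwise, the last ample divisor in (2.3.1) would show that $G\not\subseteq\mathbf B(J+\varepsilon_0H)$. Therefore $s_\xi(D'-tG)=s_\xi(D')$ for small rational $t>0$. Thus $\dot M(G)=0$, which proves (2).

We also have $\dot M(D)=M(D)\le D|_{S'}$ and $\dot M(B)\ge0$, while $D-(K_X+S+B)$ is ample. Hence $\dot M(K_X+S)\le(K_X+S+B)|_{S'}$, and so
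$$\beta_\xi:=\dot s_\xi(K_X+S)-k_\xi<1.\tag{2.3.3}$$

**Step 4: an estimate at a visible divisor.** Let $\varphi$ and $T$ be as in (3), and let $\sum b_\xi\xi$ be the divisor of $\varphi$ on $S'$. Fix a visible $\xi$. Let $L\in\mathcal D$ be integral and within a fixed distance of $\lambda D$, where $\lambda$ is a positive integer. Put $N=qL+T-K_X-S$. We claim that for $\lambda\gg0$,
$$b_\xi\ge k_\xi+s_\xi(N)-q\lfloor s_\xi(L)\rfloor.\tag{2.3.4}$$

Let $x_1,\dots,x_r$ generate $\mathcal O_\xi$ as an algebra over $\mathcal O_\xi^p$. Choose a divisor $H'\ge0$ on $S'$, not containing $\xi$, with all $x_i\in H^0(S',H')$.

The difference $M(N)-q\lambda M(D)$ is bounded, and $\xi$ is visible. So for $\lambda\gg0$, the divisor $M(N)-2rqH'$ is the sum of an ample divisor and an effective divisor not containing $\xi$. Fix such a $\lambda$ with $N/(q\lambda)\in\mathcal N$. We can then choose a $\mathbb Q$-divisor $M'\le M(N)$ close to $M(N)$ such that:

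- the inequality $M'\le M(N)$ is strict along every component of $B'|_{S'}$;
- $\xi\not\subseteq\mathbf B(M'-2rqH')$;
- $-\operatorname{ord}_\xi M'<\lfloor-s_\xi(N)\rfloor+1$.

Apply Proposition 2.2 on $X'$ to $\mu^*N/(q\lambda)+\Xi$, with boundary $B'$ and $P=M'/(q\lambda)$. Its hypotheses follow from (2.3.1) and the fact that $S'$ is not $\mu$-exceptional. For a sufficiently divisible $m$, we obtain
$$y_0H^0(S',mM')^l\subseteq\mathcal R(lm(\mu^*N+q\lambda\Xi)+H_0)\qquad(l\ge0).$$
We may also choose $y\in H^0(S',m(M'-2rqH'))$ with $\operatorname{ord}_\xi y=-m\operatorname{ord}_\xi M'$. Then $H^0(S',mM')^l$ contains $y^lx^a$ for every monomial $x^a$ of degree at most $2rqml$.

For all large integers $u$, we have $\mathcal R(\mu^*(K_X+S+uN)-H_0)\ne0$. Write $Q=p^e=lm+u$, with $u$ in a fixed set of $m$ consecutive such integers. For $e\gg0$, it follows that
$$z_u\,y^lx^a\in\mathcal R(K_X+S+QN)\qquad(0\le a_i<qQ),$$
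where $z_u\ne0$ depends only on $u$.

These elements generate $\mathfrak m_\xi^t$ as a module over $\mathcal O_\xi^{qQ}$, where $t=-Q\operatorname{ord}_\xi M'+O(1)$. By (2.1.1) and the hypothesis on $\varphi$, the map $\varphi\circ\operatorname{Tr}^e$ sends them into $\mathcal R(L)$. Consequently
$$\varphi(\operatorname{Tr}^e(\mathfrak m_\xi^t))\subseteq\mathfrak m_\xi^{-\lfloor s_\xi(L)\rfloor}.$$
By (1.3.1) and the last condition on $M'$, for $e\gg0$ we have
$$\operatorname{Tr}^e(\mathfrak m_\xi^t)=\mathfrak m_\xi^{\lfloor(t+k_\xi)/Q\rfloor-k_\xi}\supseteq\mathfrak m_\xi^{\lfloor-s_\xi(N)\rfloor-k_\xi}.$$
Applying (1.3.1) to $\varphi$ gives $\lfloor-s_\xi(N)\rfloor-k_\xi+b_\xi\ge-q\lfloor s_\xi(L)\rfloor$. This implies (2.3.4).

**Step 5: proof of (3).** By Dirichlet's theorem, there are integers $\lambda_\nu\to\infty$ and integral divisors $L_\nu\in\mathcal D$ such that $L_\nu-\lambda_\nu D\to0$ and $\lambda_\nu s_\xi(D)\to0$ modulo $\mathbb Z$.

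Take $L=L_\nu+K_X+S$. Then $\dot s_\xi(L)\equiv\beta_\xi+o(1)$ modulo $\mathbb Z$. Since $\beta_\xi<1$ and $s_\xi\le\dot s_\xi$, we get
$$\dot s_\xi(L)-\lfloor s_\xi(L)\rfloor\ge\beta_\xi+o(1).$$
(If $\beta_\xi\le0$, this holds because the left side is nonnegative.) By (2.3.2), the inequality (2.3.4) now reads
$$b_\xi\ge\dot s_\xi(T)-\beta_\xi+q\big(\dot s_\xi(L)-\lfloor s_\xi(L)\rfloor\big)+o(1).$$
In the limit, $b_\xi\ge\dot s_\xi(T)+(q-1)\beta_\xi$. Thus
$$\Big(\sum b_\xi\xi+(q-1)K_{S'}\Big)-\dot M\big(T+(q-1)(K_X+S)\big)$$
has nonnegative coefficient along every visible divisor. The first term is principal, so applying $\gamma_0$ proves (3). $\square$

## 3. Main Theorem

**Definition 3.1.** A *log resolution* of $(Y,\Delta)$ is a projective birational morphism $f\colon X\to Y$ such that $X$ is regular and $E+\tilde\Delta$ has simple normal crossings. Here $E=\sum E_j$ is the sum of the exceptional prime divisors, and a tilde denotes strict transform.

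Put $J=K_X+E+\tilde\Delta$, and let $H$ be ample on $X$. We call $E_j$ *persistent* if $E_j\not\subseteq\mathbf B(J+\varepsilon H)$ for all rational $\varepsilon>0$.

Persistence does not depend on $H$, and it is unaffected by localizing $A$ at the center of $E_j$.

**Theorem 3.2.** *Let $A$ be a normal local domain, let $\psi$ be an $n$-quasi-F-splitting of $(A,\Delta)$, and let $f\colon X\to Y$ be a log resolution of $(Y,\Delta)$.*

1. *We have $c(\operatorname{ord}_{E_j})=0$ for every persistent $E_j$.*
2. *Let $\Gamma\ge0$ be a $\mathbb Q$-divisor such that $K_Y+\Delta-\Gamma$ is $\mathbb Q$-Cartier, and write*
$$K_X+\tilde\Delta-\tilde\Gamma=f^*(K_Y+\Delta-\Gamma)+\sum a_jE_j.$$
*Then $a_j\ge-1$ for all $j$. More generally, every divisor over $Y$ has discrepancy at least $-1$ with respect to $(Y,\Delta-\Gamma)$.*

*In particular, if $K_Y+\Delta$ is $\mathbb Q$-Cartier, then $(Y,\Delta)$ is log canonical.*

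*Proof.* We use induction on $\dim A$. There is nothing to prove if $\dim A\le1$. Write $c_j=c(\operatorname{ord}_{E_j})$. Let $I$ be the set of indices of persistent divisors, and let $I_0\subseteq I$ consist of those lying over $\mathfrak m$. By induction, $c_j=0$ and $a_j\ge-1$ for $j\in I\setminus I_0$.

(1) Changing $H$ by a principal divisor, we may assume that
$$-H=\sum h_jE_j+H^\circ,$$
where all $h_j>0$, and $H^\circ\ge0$ has no exceptional component. Choose a rational $\varepsilon_0>0$ such that $E_j\subseteq\mathbf B(J+\varepsilon_0H)$ for all $j\notin I$. Let $\mathcal D$ be spanned by the components of $K_X$, $E$, $\tilde\Delta$, $\tilde\Gamma$ and $H$.

For $i\in I_0$, let $\gamma_i$ be the functional given by Proposition 2.3 for $S=E_i$. It satisfies
$$\gamma_i(E_j)\ge0\ \ (j\ne i),\qquad\gamma_i(E_j)=0\ \ (j\notin I),\qquad\gamma_i\Big(\sum h_jE_j\Big)<0.$$

(2) These inequalities give the following maximum principle.

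$(*)$ *Let $Z=\sum z_jE_j$. If $z_j\le0$ for $j\in I\setminus I_0$ and $\gamma_i(Z)\ge0$ for $i\in I_0$, then $z_j\le0$ for all $j\in I$.*

Indeed, suppose that $t=\max_{j\in I}z_j/h_j$ is positive. It is attained at some $i\in I_0$. The divisor $t\sum h_jE_j-Z$ has nonnegative coefficients on $I$ and coefficient zero at $i$. Therefore $\gamma_i(Z)\le t\,\gamma_i(\sum h_jE_j)<0$, a contradiction.

(3) Fix $i\in I_0$ and put $S=E_i$. Let $\varphi$ be the leading term of $\psi$ along $S$, with $k$ and $q=p^k$ as in Lemma 1.2. Put
$$C=\sum c_jE_j,\qquad C'=\sum c_k(\operatorname{ord}_{E_j})E_j.$$
Then $C'\le C$, with equality along $S$. The divisor
$$T=\lceil(q-1)\tilde\Delta\rceil+(q-1)(E-S)-qC'$$
is integral.

We claim that $\psi_k(H^0(X,qL+T))\subseteq H^0(X,L)$ for every integral $L$. Let $x\in H^0(X,qL+T)$, and consider a prime divisor along which $L$ has coefficient $\ell$.

- If the divisor is not exceptional, then $\psi_k(x)$ has order at least $-\ell$, by Definition 1.1 (2) and (1.1.1).
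- Along $E_j\ne S$, the order is at least $-\ell-(q-1)/q$. Being an integer, it is at least $-\ell$.
- Along $S$, the order is at least $-\ell$, by the definition of the pole order.

This proves the claim. Along $S$ we have moreover
$$\varphi\big((\pi^{q\ell-qc_i}x)|_S\big)=(\pi^\ell\psi_k(x))|_S.$$
Hence $\varphi(\mathcal R(qL+T))\subseteq\mathcal R(L)$.

Now $T+(q-1)(K_X+S)$ exceeds $(q-1)J-qC$ by an effective divisor not containing $S$. Proposition 2.3 therefore gives
$$\gamma_i(C)\ge(1-1/q)\,\gamma_i(J)\ge0.\tag{3.2.1}$$

(4) By $(*)$, we have $c_j\le0$ for $j\in I$. Pole orders are nonnegative, so this proves the first assertion. It follows that $\gamma_i(C)=0$, and (3.2.1) yields
$$\gamma_i(J)=0\qquad(i\in I_0).$$

(5) Since $A$ is local, $K_Y+\Delta-\Gamma$ is $\mathbb Q$-principal. Thus
$$J\sim_{\mathbb Q}\tilde\Gamma+\sum(a_j+1)E_j.\tag{3.2.2}$$
For $Z=-\sum(a_j+1)E_j$, we obtain $\gamma_i(Z)=\gamma_i(\tilde\Gamma)\ge0$. By $(*)$, $a_j\ge-1$ for all $j\in I$.

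(6) Suppose that $a_j<-1$ for some $j\notin I$. Let $G$ be the right side of (3.2.2). Since $Y$ is affine and $f$ is birational, there is an effective $\Theta\sim_{\mathbb Q}J+\varepsilon_0H$.

Let $t\in(0,1]$ be the least number for which $(1-t)G+t\Theta$ is effective. Then $t$ is rational, and this divisor has coefficient zero along some $E_j$ with $a_j<-1$. Hence $E_j\not\subseteq\mathbf B(J+t\varepsilon_0H)$, and so $E_j\not\subseteq\mathbf B(J+\varepsilon_0H)$. Since $j\notin I$ by (5), this contradicts the choice of $\varepsilon_0$.

We have shown that $f^*(K_Y+\Delta-\Gamma)\le K_X+E+\tilde\Delta$. The pair $(X,E+\tilde\Delta)$ is log canonical, so the assertion follows for every divisor over $Y$. $\square$

**Remark 3.3.** The index $k$ of the leading term, and hence the factor $1-1/q$ in (3.2.1), may vary with $i$. The maximum principle uses only the sign of each inequality, so this causes no difficulty.

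## 4. Applications

Normal excellent affine pairs of dimension at most three have projective log resolutions ([CP], [CJS]; see also [KW]). Theorem 3.2 therefore gives the following.

**Corollary 4.1.** *Let $(Y,\Delta)$ be an F-finite normal pair with $K_Y+\Delta$ $\mathbb Q$-Cartier, and suppose that its localizations are quasi-F-split. Then $(Y,\Delta)$ is log canonical at every point of codimension at most three. In particular, a normal $\mathbb Q$-Gorenstein quasi-F-split threefold is log canonical in every characteristic.*

Call an ideal $\mathfrak a\subseteq A$ *compatible with $\psi$* if $\psi(W_n(\mathfrak a))\subseteq\mathfrak a$, or equivalently, if $\psi_k(\mathfrak a)\subseteq\mathfrak a$ for all $k$. For Frobenius splittings, the next result is due to Schwede [Sc1].

**Theorem 4.2.** *In the situation of Theorem 3.2, assume that $K_Y+\Delta$ is $\mathbb Q$-Cartier. Let $\mathfrak a$ be obtained from the prime ideals of log canonical centers of $(Y,\Delta)$ by taking sums and intersections. Then $\mathfrak a$ is compatible with $\psi$. Consequently, $A/\mathfrak a$ is reduced and has an $n$-quasi-F-splitting.*

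*Proof.* Let $\mathfrak p$ be the ideal of a log canonical center. If $\mathfrak p$ has height one, it defines a component of $\lfloor\Delta\rfloor$. Let $t$ be a uniformizer of $A_{\mathfrak p}$. For $x\in\mathfrak p$, Definition 1.1 (2) gives
$$\psi_k(x)=t\,\psi_k(x/t^{p^k})\in tA_{\mathfrak p}\cap A=\mathfrak p.$$

Otherwise, after blowing up a stratum of $E+\tilde\Delta$ if necessary, $\mathfrak p$ is the center of some $E_i$ with $a_i=-1$. By Theorem 3.2 (2), the divisor $\sum(a_j+1)E_j\sim_{\mathbb Q}J$ is effective and does not contain $E_i$. Hence $E_i$ is persistent. By Theorem 3.2 (1),
$$\operatorname{ord}_{E_i}\psi_k(x)\ge\operatorname{ord}_{E_i}(x)/p^k>0\qquad(x\in\mathfrak p).$$
So $\mathfrak p$ is compatible in this case too.

Intersections of compatible ideals are compatible. So are sums, by (1.1.2) and descending induction on $k$. Thus $\psi$ descends to $A/\mathfrak a$. Finally, $x^p\in\mathfrak a$ implies $x=\psi_1(x^p)\in\mathfrak a$. $\square$

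**Corollary 4.3.** *Let $Y$ be a normal affine variety over an algebraically closed field of characteristic zero, and let $\Delta$ be a $\mathbb Q$-divisor with coefficients in $[0,1]$. Suppose that the reductions of $(Y,\Delta)$ are locally quasi-F-split at a Zariski dense set of closed points of the base of a model. Then $(Y,\Delta-\Gamma)$ has discrepancies at least $-1$ for every $\Gamma\ge0$ such that $K_Y+\Delta-\Gamma$ is $\mathbb Q$-Cartier.*

*Proof.* Spread out $\Gamma$ and a log resolution of $(Y,\Delta)$. Over a dense open subset of the base, the fibers are log resolutions with the same numbers $a_j$. Apply Theorem 3.2 to the local rings of one quasi-F-split fiber. $\square$

## 5. Open Problems

**Problem 5.1.** Remove the existence of a log resolution from the hypotheses of Theorem 3.2.

The essential use of the resolution is in Proposition 2.2. There the surjectivity of (1.3.2) is applied an unbounded number of times, so a fixed test element cannot compensate for its failure.

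**Problem 5.2.** If $A$ is normal and quasi-F-split, is there an effective $\mathbb Q$-divisor $\Delta$ such that $(\operatorname{Spec}A,\Delta)$ is log canonical?

When $A$ is not $\mathbb Q$-Gorenstein, Theorem 3.2 controls $K_Y-\Gamma$ for effective $\Gamma$, but it does not produce such a boundary.
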